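\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\ob}{\mathsf{Ob}}
\renewcommand{\hom}{\mathsf{Hom}}
\newcommand{\mc}{\diamond}
\newcommand{\blank}{\mathord{\hspace{1pt}\_\hspace{1pt}}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\ass}{\mathsf{assoc}}
\newcommand{\iseqv}{\mathsf{iseqv}}
\newcommand{\isequiv}{\mathsf{isEquiv}}
\newcommand{\good}{\mathsf{GoodId}}
\newcommand{\hasid}{\mathsf{hasGoodIdStruc}}
\newcommand{\boxtext}[2]{\par\medskip\noindent
  \fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}{\textbf{#1} #2}}\par\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

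\title[Idempotent Equivalences in a Single Fibre]{Idempotent Equivalences in a Single Fibre \\[.2cm] \small A Short Proof that Having Identities is a Proposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraus's internal $\infty$-categorical models of type theory obtain their identity morphisms from \emph{idempotent equivalences}. The theorem which justifies this choice says that a semicategory, with no truncation or coherence assumptions, carries at most one such identity structure.

We give a shorter proof. For equivalences $i$ and $e$, two cancellations and one instance of associativity show that the types $i \mc i = i$ and $i \mc e = e$ are equivalent. The idempotent equivalences therefore form a subtype of one fibre of $(\blank \mc e)$, and this fibre is contractible. The argument needs no unit laws, no construction of an identity, and no 2-out-of-3 property.
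\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: Identities as a Property}

A semigroup has at most one unit, so being a monoid is a property of a semigroup. In homotopy type theory~\cite{hott}, this familiar statement requires care. If the morphisms of a semicategory are not assumed to form sets, then the unit laws are data, and one and the same identity morphism can satisfy them in several ways (cf.~\cite[Lem.~8]{kraus}).

Kraus~\cite{kraus} meets this difficulty in the construction of \emph{$\infty$-categories with families}, where identities have to be added to an $\infty$-semicategory of contexts. His solution is to ask, at each object, for an equivalence $i$ together with an equality $i \mc i = i$. This equality is still data. Nevertheless, the structure as a whole is unique, and this is the central theorem behind his definition of an $\infty$-category:\footnote{Numbers of statements in~\cite{kraus} refer to the arXiv version. The theorem is in its Section~5.2.}

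\boxtext{Theorem (Kraus~\cite[Thm.~18]{kraus}).}{For every wild semicategory, the type of choices of an idempotent equivalence at each object is a proposition.}

It is easy to see that two idempotent equivalences on an object are equal as morphisms. The substance of the theorem is that they are equal \emph{together with their proofs of idempotence}. Kraus first establishes the equality of morphisms, and then transfers it to the proofs by means of an auxiliary operation that turns equivalences into identities.

We treat the morphism and the proof at the same time. The equation $i \mc i = i$ is awkward because the unknown $i$ occurs three times. Given any equivalence $e$ with the right codomain, we replace it by the equivalent equation $i \mc e = e$, in which $i$ occurs once. That this equation has a contractible type of solutions is part of what it means for $e$ to be an equivalence.

\subsubsection*{Related work}

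The description of units as cancellable idempotents is due to Saavedra Rivano~\cite{saavedra}. It was developed by Kock~\cite{kock} for monoidal categories and by Joyal and Kock~\cite{joyalkock} for monoidal 2-categories. Both papers prove that the units form a contractible (2-)category if there is one, and both do so by way of left and right unit constraints. Results on recovering the identities of higher categories have been obtained by Harpaz~\cite{harpaz}, Steimle~\cite{steimle}, Haugseng~\cite{haugseng}, and Oldervoll~\cite{oldervoll}; Steimle and Oldervoll use idempotent equivalences. In type theory, identities for semi-Segal types were studied by Capriotti and Kraus~\cite{capkra}, and several notions of identities for wild semicategories were compared by Chen, de Jong, Kraus, and Pradal~\cite{cjkp}. The closest work, and the only earlier proof of the above theorem that we know of, is Kraus's argument~\cite{kraus} with its Agda formalisation~\cite{agda}.

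Two of our ingredients are taken from this literature. Composing $i \mc i = i$ with a morphism, reassociating, and cancelling $i$ is the usual derivation of the left unit law; see~\cite[Sec.~2]{kock} and~\cite[Lem.~16]{kraus}. Solving $i \mc e = e$, or its mirror image, is how identities are extracted from equivalences in~\cite{harpaz,capkra,kraus}. Our contribution is to read the first calculation as an equivalence of types, with $e$ fixed and $i$ varying, and to observe that this alone proves the theorem.

\subsubsection*{Overview of the paper}

Section~\ref{sec:proof} contains the definitions and the complete proof. Section~\ref{sec:discussion} compares it with the original one, shows that each of its steps uses a necessary hypothesis, and states the result for semi-Segal types. We conclude in Section~\ref{sec:conclusions}.

\subsubsection*{Specification of the type theory}

We work in intensional Martin-L\"of type theory with function extensionality, as assumed in~\cite{kraus}. We use neither univalence nor a strict equality. A \emph{proposition} is a type in which any two elements are equal. We take only the following basic facts from the HoTT book~\cite{hott}.
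\begin{itemize}
\item[(F1)] If $\varphi : A \to B$ is an equivalence, then so is $\ap_\varphi : (a = a') \to (\varphi\,a = \varphi\,a')$ (Thm.~2.11.1), and each fibre $\Sigma(a:A).\,\varphi\,a = b$ is contractible (Sec.~4.4).
\item[(F2)] Concatenation with a fixed equality is an equivalence (Example~2.4.8).
\item[(F3)] A family of maps $P\,a \to Q\,a$ consists of equivalences if and only if the induced map of $\Sigma$-types is an equivalence (Thm.~4.7.7).
\item[(F4)] Contractible types and the types $\isequiv(\varphi)$ are propositions. Propositions are closed under equivalence, $\times$, and $\Pi$, and the $\Sigma$-type of a family of propositions over a proposition is a proposition (Chapters~3 and~4).
\end{itemize}

\section{Uniqueness of Identity Structures}\label{sec:proof}

\subsection{Wild semicategories and good identities}

The following two definitions are those of~\cite[Sec.~5.2]{kraus}.

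\begin{definition}[wild semicategory]
A \emph{wild semicategory} $C$ consists of a type $\ob$, types $\hom(x,y)$ for $x,y:\ob$, a composition
\[
\blank \mc \blank : \hom(y,z) \to \hom(x,y) \to \hom(x,z),
\]
and equalities $\ass_{h,g,f} : (h \mc g) \mc f = h \mc (g \mc f)$ for all composable $h,g,f$. The types need not be truncated, and $\ass$ need not satisfy any coherence.
\end{definition}

\begin{definition}[good identity structure]\label{def:good}
For $e : \hom(x,y)$, the type $\iseqv(e)$ states that, for all objects $z$ and $w$, the functions
\[
(\blank \mc e) : \hom(y,z) \to \hom(x,z), \qquad (e \mc \blank) : \hom(w,x) \to \hom(w,y)
\]
are equivalences of types. We then call $e$ an \emph{equivalence}. The type of \emph{good identities} at $x$ and the type of \emph{good identity structures} on $C$ are
\begin{align*}
\good(x) &\defeq \Sigma(i : \hom(x,x)).\ \iseqv(i) \times (i \mc i = i), \\
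\hasid(C) &\defeq \Pi(x:\ob).\ \good(x).
\end{align*}
\end{definition}

By (F4), the type $\iseqv(e)$ is a proposition.

\subsection{The theorem and its proof}

\begin{theorem}\label{thm:main}
Let $C$ be a wild semicategory. Then $\good(x)$ is a proposition for every object $x$, and so is $\hasid(C)$.
\end{theorem}

The proof rests on a single calculation.

\begin{lemma}\label{lem:key}
If $i : \hom(x,x)$ and $e : \hom(w,x)$ are equivalences, then
\[
(i \mc i = i) \;\simeq\; (i \mc e = e).
\]
\end{lemma}

\begin{proof}
By (F1) and (F2), each of the following steps is an equivalence of types:
\begin{alignat}{3}
&&&& \quad & \big(i \mc i = i\big) \notag \\
&\text{by } \ap_{(\blank \mc e)} &\qquad& \simeq && \big((i \mc i) \mc e = i \mc e\big) \label{eq:right} \\
&\text{by concatenation with } \ass_{i,i,e}^{-1} && \simeq && \big(i \mc (i \mc e) = i \mc e\big) \label{eq:assoc} \\
&\text{by the inverse of } \ap_{(i \mc \blank)} && \simeq && \big(i \mc e = e\big). \label{eq:left}
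\end{alignat}
Step \eqref{eq:right} uses that $e$ is an equivalence, and step \eqref{eq:left} that $i$ is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u, v : \good(x)$. The element $u$ provides an equivalence $e : \hom(x,x)$. The type
\[
F \defeq \Sigma(i : \hom(x,x)).\ i \mc e = e
\]
is the fibre of $(\blank \mc e)$ over $e$, and thus contractible by (F1). Applying Lemma~\ref{lem:key} for each $i$ and each proof of $\iseqv(i)$, we get
\begin{alignat*}{3}
&&&& \quad & \good(x) \\
&\text{by Lemma~\ref{lem:key} and (F3)} &\qquad& \simeq && \Sigma(i : \hom(x,x)).\ \iseqv(i) \times (i \mc e = e) \\
&\text{by reordering} && \simeq && \Sigma((i,q) : F).\ \iseqv(i).
\end{alignat*}
The last type is a proposition by (F4), hence $u = v$. This shows that $\good(x)$ is a proposition, and $\hasid(C)$ is a product of such types.
\end{proof}

\boxtext{Section summary.}{An equivalence is idempotent precisely when it fixes a given equivalence $e$, and this is an equivalence of types. Good identities therefore form a subtype of a contractible fibre.}

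\section{Discussion of the Argument}\label{sec:discussion}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Comparison with the original proof}

The proof in~\cite{kraus} has the following stages.
\begin{enumerate}
\item[(a)] Good identities satisfy both unit laws (Lem.~16).
\item[(b)] Any two good identities are therefore equal as morphisms (Cor.~17).
\item[(c)] For an equivalence $e$, the morphism $I(e) \defeq (e \mc \blank)^{-1}(e)$ is a good identity (Lem.~19). This takes a further calculation for idempotence, and the 2-out-of-3 property for equivalences in a semicategory.
\item[(d)] For an equivalence $i$, the types $i \mc i = i$ and $i = I(i)$ are equivalent (Lem.~20).
\item[(e)] By (b) and (c), $I(i)$ can be replaced by a given good identity $i_0$. What remains is a subtype of the singleton $\Sigma i.\ i = i_0$.
\end{enumerate}
The morphism $I(i)$ is taken from a fibre which depends on the unknown $i$, and stages (a)--(c) serve to remove this dependency. Our fibre $F$ is independent of $i$ from the start. Stages (a)--(c) and the operation $I$ thus disappear, while Lemma~\ref{lem:key} takes the place of (d).

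We never prove that a morphism is idempotent, neutral, or an equivalence, and we never use that $e$ is idempotent. The associator is invoked once. All of the 2-out-of-3 argument, which itself rests on associativity, is avoided.

\begin{remark}[unit laws]
The unit laws remain available. If $e$ is an arbitrary morphism into $x$, then \eqref{eq:right} is still a function, while \eqref{eq:assoc} and \eqref{eq:left} are unaffected. A good identity $i$ thus satisfies $i \mc e = e$ for every such $e$, and the mirror image of the calculation gives the right unit law. This is Kraus's proof of (a).
\end{remark}

\subsection{The three steps are necessary}

Each line of Lemma~\ref{lem:key} uses one hypothesis. If any of the three is dropped, the theorem fails even for one object and a finite set of morphisms.

\begin{example}
On a two-element set, let $g \mc f \defeq f$. This operation is associative, every $(g \mc \blank)$ is a bijection, and both elements are idempotent. The condition on $(\blank \mc e)$ used in \eqref{eq:right} can therefore not be removed from Definition~\ref{def:good}. The operation $g \mc f \defeq g$ shows the same for the condition used in \eqref{eq:left}.

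On $\mathbb Z/3$, let $g \mc f \defeq -g-f$. Composition with a fixed element on either side is a bijection, and all three elements are idempotent. Thus, the associativity used in \eqref{eq:assoc} is needed as well.
\end{example}

\subsection{Semi-Segal types}

The $\infty$-semicategories of~\cite{kraus} are semi-Segal types, i.e.\ semisimplicial types $(A_0, A_1, A_2, \ldots)$ in which each inner horn has a contractible type of fillers. Only the levels up to $A_3$ matter here. We write $A_2\,f\,g\,h$ for the type of triangles which exhibit $h$ as a composite of $f$ followed by $g$.

An edge $e$ is an \emph{equivalence} if the types $\Sigma g.\ A_2\,e\,g\,h$ and $\Sigma f.\ A_2\,f\,e\,h$ are contractible for all edges $h$ with suitable endpoints. An \emph{identity structure} assigns to each vertex $x$ an equivalence $i : A_1\,x\,x$ and an element of $A_2\,i\,i\,i$. The following passage to wild semicategories is due to Capriotti and Kraus~\cite{capkra}; we spell out the part that we need.

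\begin{corollary}
The type of identity structures on a semi-Segal type is a proposition.
\end{corollary}

\begin{proof}
Let $g \mc f$ be the edge in the centre of the contractible type $\Sigma h.\ A_2\,f\,g\,h$. Transporting the accompanying triangle gives maps
\begin{equation}\label{eq:triangle}
(g \mc f = h) \to A_2\,f\,g\,h.
\end{equation}
They are equivalences by (F3), since both total spaces over $h$ are contractible.

For composable $f,g,h$, the chosen triangles for the pairs $(f,g)$, $(g,h)$, and $(f, h \mc g)$ form a $\Lambda^3_1$-horn. Its filler supplies an element of $A_2\,(g \mc f)\,h\,((h \mc g) \mc f)$, and hence an associator by \eqref{eq:triangle}. We obtain a wild semicategory $C$.

Under \eqref{eq:triangle}, the types $\Sigma g.\ A_2\,e\,g\,h$ and $\Sigma f.\ A_2\,f\,e\,h$ become the fibres of $(\blank \mc e)$ and $(e \mc \blank)$, so the two notions of equivalence agree. Moreover, $A_2\,i\,i\,i$ becomes $i \mc i = i$. The type of identity structures is thus equivalent to $\hasid(C)$, and Theorem~\ref{thm:main} applies.
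\end{proof}

\boxtext{Section summary.}{The proof uses cancellation on the right, associativity, and cancellation on the left, none of which can be omitted. It shows that an $\infty$-semicategory is an $\infty$-category, in Kraus's sense, in at most one way.}

\section{Conclusions and Future Directions}\label{sec:conclusions}

We have proved Kraus's uniqueness theorem, in its original generality, from one chain of three equivalences and the contractibility of one fibre. The proof has not been machine-checked. It uses only standard library facts, and a natural next step is to add it to the formalisation~\cite{agda}. Kraus also expects good identity structures to be equivalent to definitions of identities by infinite towers of degeneracy data. That comparison is a separate question, which we have not addressed.

\end{document}
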